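\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pa}{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Singular shocks as vanishing viscosity limits\\[1mm] of the Riemann problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract:} We consider the Keyfitz--Kranzer system with constant viscosity,
\begin{align*}
\pa_t u+\pa_x(u^2-v)&=\eps\,\pa_x^2u,\\
\pa_t v+\pa_x\big(\tfrac13u^3-u\big)&=\eps\,\pa_x^2v,
\end{align*}
and Riemann initial data. We prove that the solution converges, as $\eps\to0$, to the singular shock solution of Keyfitz and Kranzer whenever the jump of $u$ across the singular shock is at least $4$. This covers all data with $u_L-u_R\ge4$, and it includes solutions with an attached rarefaction wave. The data are not prepared, and the whole family converges. The proof rests on a maximum principle for the product of two potentials, which gives a convergence criterion for general $2\times2$ systems. For the LeRoux system the criterion covers the entire singular range. For the Keyfitz--Kranzer system, jumps between $3$ and $4$ remain open.

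\medskip
\emph{Keywords:} conservation laws, Riemann problem, singular shocks, $\delta$-shocks, vanishing viscosity.

\emph{AMS classification:} 35L65; 35L67; 35B25.

\section{Introduction}

This paper concerns the pair of conservation laws
\begin{equation}\label{KK}
\begin{split}
\pa_t u+\pa_x(u^2-v)&=0,\\
\pa_t v+\pa_x\big(\tfrac13u^3-u\big)&=0,
\end{split}
\end{equation}
introduced by Keyfitz and Kranzer \cite{KK89,KK90}. Its characteristic speeds are $u\mp1$, and both fields are genuinely nonlinear. Nevertheless, for some Riemann data
\begin{equation}\label{data}
U_0(x)=U_L\ \ (x<0),\qquad U_0(x)=U_R\ \ (x>0),\qquad U=(u,v),
\end{equation}
there is no solution made of Lax shocks and rarefaction waves. Keyfitz and Kranzer proposed to use a \emph{singular shock} instead. This is a jump which satisfies the Rankine--Hugoniot condition for the first equation only, and which carries a growing Dirac mass in $v$. We call the jump of $u$ its \emph{strength}.

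The basic question about such solutions is whether they are physically justified. Kalisch and Mitrovi\'c \cite{KM} showed that, for any $2\times2$ system, every jump in $u$ can be turned into a $\delta$-shock solution in the sense of Danilov and Shelkovich \cite{DS}, and that these solutions are far from unique. For the Brio system they also obtained them as limits of complex-valued approximate solutions. Thus neither the weak formulation nor the existence of some approximation selects a solution. The classical test is to solve
\begin{equation}\label{visc}
\begin{split}
\pa_t u^\eps+\pa_x f(U^\eps)&=\eps\,\pa_x^2u^\eps,\\
\pa_t v^\eps+\pa_x g(U^\eps)&=\eps\,\pa_x^2v^\eps
\end{split}
\end{equation}
with the data \eqref{data}, where $(f,g)$ is the flux, and to let $\eps\to0$. For the Brio system the convex entropy $u^2+v^2$ keeps $U^\eps$ bounded in $L^2_{\rm loc}$, so no Dirac mass can pass this test. For triangular systems, in which one equation is an independent scalar law, $\delta$-shocks do arise in this way; see \cite{Jos}, and \cite{HL} for related results.

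Less is known for coupled systems such as \eqref{KK}. Keyfitz and Kranzer \cite{KK95} constructed approximate solutions of the Dafermos regularization \cite{Daf73}, in which $\eps$ is replaced by $\eps t$ and the problem becomes an ordinary differential equation. Schecter \cite{Sch} found exact solutions of that equation, and Hsu \cite{Hsu} proved that they converge to the singular shock. Related systems are treated in \cite{KT,Tsi}. For \eqref{visc} itself, Sever \cite{Sev} constructed approximate solutions, and Sanders and Sever \cite{SS} made a numerical study. A survey is given in \cite{Key}. As far as we know, convergence of the solution of \eqref{visc}, \eqref{data} has not been proved for any singular shock of \eqref{KK}. There is no bounded travelling wave to perturb around, and the Riemann data are a large perturbation of any layer one might construct.

We prove this convergence for every singular shock of \eqref{KK} of strength at least $4$, with or without an attached rarefaction wave (Theorem \ref{main}). Singular shocks of \eqref{KK} have strength at least $3$, and we do not settle the range between $3$ and $4$.

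The proof does not describe the viscous layer. We work with the potentials of the conserved quantities and of convex entropies. At an extremum of a suitable function of these potentials, the first order condition confines $U^\eps$ to a bounded set, so the large values in the layer play no role. The ingredients are classical: invariant regions \cite{CCS}, relative entropy \cite{Daf79,DiP}, and the test function argument for Hamilton--Jacobi equations \cite{CL}. The sign condition that we need involves the determinant of two density--flux pairs, as in compensated compactness \cite{Tar}.

We next fix the class of data and the notion of convergence.

\begin{definition}
Let $\K\subset\R^2$ be a closed set containing $U_L$ and $U_R$. Measurable functions $U_0^\eps$ form a \emph{Riemann family in $\K$} if they take values in a fixed bounded subset of $\K$ and equal $U_0$ for $|x|\ge\rho_\eps$, where $\rho_\eps\to0$.
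\end{definition}

The main example is $U_0^\eps=U_0$. Mollified data, and arbitrary oscillations inside $\K$ near the origin, are also allowed.

\begin{definition}\label{defconv}
Let $\bar U$ be a bounded function of $\xi=x/t$. We say that $U^\eps$ \emph{converges to $\bar U$ with a Dirac mass of speed $\sigma$ and rate $\kappa$} if, for all $t>0$ and $\eta>0$,
\[
\int_{|x-\sigma t|>\eta}|U^\eps-\bar U|\,dx\to0,\qquad
U^\eps(\cdot,t)\rightharpoonup\bar U+\big(0,\kappa t\,\delta(x-\sigma t)\big),
\]
the second limit being weak convergence of Radon measures.
\end{definition}

Section 2 contains the maximum principle and the criterion for general $2\times2$ systems. In Section 3 we state the theorem for \eqref{KK} and prove it for a single singular shock. The attached rarefaction wave is treated in Section 4. The Appendix applies the criterion to the LeRoux system.

\section{A convergence criterion for $2\times2$ systems}

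Let $f$ and $g$ be smooth. We assume that bounded solutions of \eqref{visc} with data in $\K$ remain in $\K$, and that
\begin{equation}\label{growth}
v\ge c_*u^2-C,\qquad |f|\le C(1+|v|),\qquad |g|\le C(1+|v|)^{3/2}\qquad\text{on }\K,
\end{equation}
with $c_*>0$. Let $U^\eps$ be the solution issuing from a Riemann family in $\K$. Terms $o(1)$ tend to zero with $\eps$, uniformly for bounded $t$.

Define the potentials $\Phi^\eps,V^\eps$, vanishing at the origin, by
\[
\Phi^\eps_x=u^\eps,\quad \Phi^\eps_t+f(U^\eps)=\eps\Phi^\eps_{xx},\qquad
V^\eps_x=v^\eps,\quad V^\eps_t+g(U^\eps)=\eps V^\eps_{xx}.
\]
Put $f_L=f(U_L)$, $g_L=g(U_L)$, $\Phi_L=u_Lx-f_Lt$ and $V_L=v_Lx-g_Lt$, and likewise for $R$. For fixed $\eps$, a bounded solution is smooth for $t>0$ and tends exponentially to $U_L$ and $U_R$ as $x\to\mp\infty$. Hence
\begin{equation}\label{pot}
(\Phi^\eps-\Phi_L,\;V^\eps-V_L)(x,t)=\int_{-\infty}^x(U^\eps-U_L)\,dx'+o(1),
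\end{equation}
and similarly on the right. This also controls the behaviour at infinity when we use the maximum principle on the whole line.

The reflection $(x,u,v)\mapsto(-x,-u,v)$ preserves this class of problems and exchanges left and right. Every statement about $U_L$ below therefore has a reflected version for $U_R$.

\begin{lemma}\label{exist}
The solution $U^\eps$ is global, and for $x_1<x_2$,
\begin{equation}\label{L1}
\int_{x_1}^{x_2}\big(|v^\eps|+|u^\eps|^2\big)\,dx\le C(x_2-x_1+t)+o(1).
\end{equation}
The functions $\Phi^\eps$ are locally bounded and equicontinuous on $\R\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $b(x)$ be a mollification, at scale $\eta$, of $V_0(x)=\int_0^xv_0$. At an extremum in $x$ of $V^\eps-b$, the value $v^\eps=b'$ lies between $v_L$ and $v_R$. By \eqref{growth}, $U^\eps$ then lies in a fixed compact set, so $|g(U^\eps)|\le C$. The maximum principle gives
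\[
|V^\eps-V_0|\le C(t+\eta+\rho_\eps+\eps t/\eta)
\]
as long as the solution is bounded. Taking $\eta=\sqrt\eps$ and using \eqref{growth}, we obtain \eqref{L1}.

Fix $\eps$ and $T$, and let $Y$ be the supremum of $1+|v^\eps|$ up to a time $T'\le T$ before the maximal time of existence. Apply Duhamel's formula to $v^\eps$ on time intervals of length $\theta/Y$. We estimate the free term by \eqref{L1} and the flux by \eqref{growth}, and find
\[
Y\le C_{\eps,T}\big(1+(Y/\theta)^{1/2}+\theta^{1/2}Y\big).
\]
For small $\theta$ this bounds $Y$, and hence $u^\eps$. So the solution is global.

By \eqref{L1}, $\Phi^\eps$ is locally uniformly H\"older continuous in $x$, and $f(U^\eps)$ is bounded in $L^\infty_{t}L^1_x$ on compact sets. Mollifying the equation for $\Phi^\eps$ in $x$ gives equicontinuity in $t$.
\end{proof}

\begin{definition}
An entropy pair $(H,Q)$, with $H$ smooth and convex, is \emph{adapted to $U_L$} if $H(U_L)=0$, if
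\[
H\ge c_*\min\{|U-U_L|,|U-U_L|^2\}\quad\text{on }\K
\]
for some $c_*>0$, and if $|Q|\le CH$ on each bounded subset of $\K$.
\end{definition}

Affine entropies are allowed. For an adapted pair we set $E^\eps=\int_{-\infty}^xH(U^\eps)\,dx'$. For a pair adapted to $U_R$ we set $E^\eps=\int_x^\infty H(U^\eps)\,dx'$. By convexity,
\begin{equation}\label{Eeq}
E^\eps_x=\iota H(U^\eps),\qquad E^\eps_t+\iota Q(U^\eps)\le\eps E^\eps_{xx},
\end{equation}
with $\iota=1$ in the first case and $\iota=-1$ in the second.

\begin{lemma}\label{front}
Let $(H,Q)$ be adapted to $U_L$.

{\bf a)} There is $M\ge1$ such that $E^\eps\le C(x+Mt)_++o(1)$. Uniformly on compact sets,
\begin{equation}\label{coerc}
\int_{-\infty}^x|U^\eps-U_L|\,dx'\le C\big(E^\eps+\sqrt{E^\eps}\,\big)(x,t)+o(1).
\end{equation}

{\bf b)} Let $\Sigma=\{0\le t\le T,\ -X\le x\le ct-\eta\}$, where $X>MT$. Let $\Psi$ be continuous, with $\Psi>\Phi_L$ on $\Sigma$. If $E^\eps(\Psi-\Phi^\eps)_+\to0$ uniformly on $\Sigma$, then $E^\eps\to0$ uniformly on $\Sigma$.
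\end{lemma}

\begin{proof}
{\bf a)} Choose $k>\sup_{\eps,x}H(U_0^\eps)$, and $M$ such that $|Q|\le(M-1)H$ on $\K\cap\{H\le k\}$. The function $b(y)=k\eps\log(1+e^{y/\eps})$ satisfies $0<b'<k$ and $\eps b''\le b'$. At $t=0$ we have $E^\eps\le b(x+\rho_\eps+Mt)$. At a maximum in $x$ of the difference, $H(U^\eps)=b'$, and so
\[
E^\eps_t-\eps E^\eps_{xx}\le(M-1)b'\le Mb'-\eps b''.
\]
Hence $E^\eps\le b(x+\rho_\eps+Mt)$ for all $t$, which gives the first claim. On a unit interval $I$, we have $\int_I|U^\eps-U_L|\le C\int_IH+C(\int_IH)^{1/2}$. Summing over such intervals and using $b(y)\le k\eps e^{y/\eps}$ for the tail gives \eqref{coerc}.

{\bf b)} We know that $E^\eps\to0$ on $x=-X$. If the claim fails, then for every small $\mu>0$ there is a sequence of points of $\Sigma$ at which $E^\eps=\mu$. At these points $\Phi^\eps-\Phi_L\ge\min_\Sigma(\Psi-\Phi_L)-o(1)$. But \eqref{pot} and \eqref{coerc} give $|\Phi^\eps-\Phi_L|\le C(\mu+\sqrt\mu)+o(1)$ there. This is a contradiction for small $\mu$.
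\end{proof}

The next lemma is the maximum principle on which everything rests. By a trapezoid we mean a set $\{t_0\le t\le T,\ x_1(t)\le x\le x_2(t)\}$ with $x_1,x_2$ affine. Its parabolic boundary $\pa_p$ consists of the bottom and the two sides.

\begin{lemma}\label{touch}
Let $H\ge c_*|v|-C$ on $\K$, and let $E^\eps$ be locally uniformly bounded functions satisfying \eqref{Eeq}. Let $\Sigma_\eps$ be trapezoids in a fixed compact set. Let $Z(x,t,\Phi,E)\ge0$ be continuous near the closure of the set of values taken by $(x,t,\Phi^\eps,E^\eps)$ on $\Sigma_\eps$. Assume that $Z$ is $C^2$, with $Z_E>0$, wherever $Z>0$. Put $Z^\eps=e^{-t}Z(x,t,\Phi^\eps,E^\eps)$. If
\[
\limsup_{\eps\to0}\max_{\Sigma_\eps}Z^\eps>\limsup_{\eps\to0}\max_{\pa_p\Sigma_\eps}Z^\eps,
\]
then there are points of $\Sigma_\eps$ along which a subsequence of $(x,t,\Phi^\eps,E^\eps,U^\eps)$ converges to a limit $(x,t,\Phi,E,U)$ with $U\in\K$, $Z>0$ and
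\begin{equation}\label{touching}
Z_x+Z_\Phi u+\iota Z_EH(U)=0,\qquad Z_t-Z_\Phi f(U)-\iota Z_EQ(U)>0.
\end{equation}
\end{lemma}

\begin{proof}
Along a subsequence, $Z^\eps$ has maximum points off $\pa_p\Sigma_\eps$, at which $(x,t,\Phi^\eps,E^\eps)$ converges to a point with $Z>0$. The derivatives of $Z$ are bounded there, and $Z_E$ is bounded below by a positive constant. The condition $Z^\eps_x=0$ is the equality in \eqref{touching} for $U^\eps$. It gives $H(U^\eps)\le C(1+|u^\eps|)$. By \eqref{growth}, $U^\eps$ is bounded at these points, and we may assume that it converges.

At the same points $Z^\eps_t-\eps Z^\eps_{xx}\ge0$. By the chain rule and \eqref{Eeq},
\[
Z\le Z_t-Z_\Phi f(U^\eps)-\iota Z_EQ(U^\eps)+C\eps,
\]
because the second derivatives of $Z$ are multiplied only by $\eps$ and by bounded functions of $U^\eps$. Let $\eps\to0$.
\end{proof}

For $c\in\R$ we introduce two conditions on $\K$.

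\smallskip
\noindent $(L_c)$ There are $\theta>0$ and a pair $(H,Q)$ adapted to $U_L$ such that
\[
(u-u_L+\theta)\,Q\ge(f-f_L+\theta c)\,H\qquad\text{for }U\in\K,\ u>u_L-\theta.
\]
$(R_c)$ There are $\theta>0$ and a pair $(H,Q)$ adapted to $U_R$ such that
\[
(u-u_R-\theta)\,Q\ge(f-f_R-\theta c)\,H\qquad\text{for }U\in\K,\ u<u_R+\theta.
\]
The second is the reflection of the first.

\begin{prop}\label{oneside}
Assume $(L_c)$, and assume that $\Phi^\eps\ge\Phi_L-o(1)$ on the ray $x=ct$. Then $\int_{-\infty}^x|U^\eps-U_L|\,dx'\to0$, locally uniformly on $\{x<ct\}$.
\end{prop}

\begin{proof}
Let $\Psi=\Phi_L+\theta(ct-x)$. We apply Lemma \ref{touch} to $Z=E_+(\Psi-\Phi)_+$ on $\{0\le t\le T,\ -X\le x\le ct\}$, with $X$ large. The first factor tends to zero on the bottom and on the left side, by Lemma \ref{front}~a). The second tends to zero on the right side.

Suppose that \eqref{touching} holds. With $K=(\Psi-\Phi)/E>0$ it reads
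\[
u-u_L+\theta=KH,\qquad KQ<f-f_L+\theta c.
\]
If $H=0$, then $U=U_L$, which is impossible since $\theta>0$. If $H>0$, we multiply the inequality by $H$ and contradict $(L_c)$. Therefore $Z^\eps\to0$ uniformly. Since $\Psi>\Phi_L$ for $x<ct$, Lemma \ref{front}~b) and \eqref{coerc} complete the proof.
\end{proof}

\begin{thm}\label{general}
Let $u_L>u_R$, and put
\[
\sigma=\frac{f_R-f_L}{u_R-u_L},\qquad \kappa=\sigma(v_R-v_L)-(g_R-g_L).
\]
Assume $(L_\sigma)$, $(R_\sigma)$ and the chord condition
\begin{equation}\label{chord}
f(U)\le f_L+\sigma(u-u_L)\qquad\text{for }U\in\K,\ u_R\le u\le u_L.
\end{equation}
Then, for every Riemann family in $\K$, $U^\eps$ converges to $U_0(x-\sigma t)$ with a Dirac mass of speed $\sigma$ and rate $\kappa$.
\end{thm}

\begin{proof}
Let $\chi$ be a mollification, at scale $\eta$, of $y\mapsto\min\{0,(u_R-u_L)y\}$, and let $\Psi=\Phi_L+\chi(x-\sigma t)$. Then
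\[
u_R\le\Psi_x\le u_L,\qquad -\Psi_t=f_L+\sigma(\Psi_x-u_L).
\]
At a minimum in $x$ of $\Phi^\eps-\Psi$ we have $u^\eps=\Psi_x$, so \eqref{chord} gives $(\Phi^\eps-\Psi)_t\ge-C\eps/\eta$. Taking $\eta=\sqrt\eps$, we obtain $\Phi^\eps\ge\min\{\Phi_L,\Phi_R\}-o(1)$.

On $x=\sigma t$ we have $\Phi_L=\Phi_R$. Proposition \ref{oneside} and its reflection therefore give the first limit in Definition \ref{defconv}. By \eqref{pot}, $(\Phi^\eps,V^\eps)$ tends to $(\Phi_L,V_L)$ for $x<\sigma t$ and to $(\Phi_R,V_R)$ for $x>\sigma t$. The jump of this limit is $(0,\kappa t)$. Differentiating in $x$ and using \eqref{L1}, we get the second limit.
\end{proof}

This limit is the $\delta$-shock solution of \cite[Theorem 2.1 a)]{KM}. Theorem \ref{general} gives conditions under which viscosity selects it.

\section{Singular shocks for the Keyfitz--Kranzer system}

We now take $f=u^2-v$ and $g=u^3/3-u$. Put
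\[
w=v-\tfrac12u^2,\qquad r=u-w,\qquad s=-u-w,
\]
so that $f=u^2/2-w$. Solutions of \eqref{visc} satisfy
\begin{equation}\label{rs}
r_t+(u+1)r_x=\eps r_{xx}-\eps u_x^2,\qquad s_t+(u-1)s_x=\eps s_{xx}-\eps u_x^2 .
\end{equation}
Hence the convex set
\[
\K=\{r\le\max(r_L,r_R),\ s\le\max(s_L,s_R)\}
\]
is invariant. On it $w\ge|u|-C$, so \eqref{growth} holds.

The equations are invariant under the reflection, which exchanges $r$ and $s$. They are also invariant under the Galilean maps $(x,u,w)\mapsto(x+ct,u+c,w+c')$, which are affine in $(u,v)$. Set
\[
d=u_L-u_R,\qquad \lambda=w_R-w_L .
\]
We assume throughout that $d\ge4$ or $d+|\lambda|\ge8$. By the symmetries we may suppose that $\lambda\ge0$ and $U_L=(0,0)$. Then $u_R=-d$, $w_R=\lambda$, and $r\le0$ on $\K$.

The Keyfitz--Kranzer solution is described as follows. Put
\[
\Delta=\max\big\{d,\sqrt{2(d+\lambda)}\big\}\ge4,\qquad a=\Delta-d\ge0,\qquad\Lambda=\lambda-a .
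\]
Let $W(c)$ be the state with $u=w=c$. These states form the $1$-rarefaction curve through $U_L$. Let $\bar u(\xi)=\min\{(\xi+1)_+,a\}$, and define
\begin{equation}\label{sol}
\sigma=a-\frac\Delta2+\frac\Lambda\Delta,\qquad
\kappa=\frac{\Lambda^2}\Delta+\frac{\Delta^3}{12}-\Delta>0,\qquad
\bar U=\begin{cases}W(\bar u(\xi)),&\xi<\sigma,\\ U_R,&\xi>\sigma.\end{cases}
\end{equation}
Here $\sigma$ and $\kappa$ are the speed and the rate of the jump from $W(a)$ to $U_R$, and $\Delta$ is its strength. If $a=0$, then $u_R+1<\sigma\le u_L-1$, and the solution is a single overcompressive singular shock. If $a>0$, then $\Lambda=\Delta(\Delta-2)/2$ and $\sigma=a-1$, so the singular shock is attached to the end of a rarefaction wave.

\begin{thm}\label{main}
Assume that $d\ge4$ or $d+|\lambda|\ge8$. For every Riemann family in $\K$, and in particular for the data \eqref{data}, the viscous Keyfitz--Kranzer system has a global solution $U^\eps$. As $\eps\to0$, it converges to $\bar U$ with a Dirac mass of speed $\sigma$ and rate $\kappa$, where $\bar U,\sigma,\kappa$ are given by \eqref{sol} after normalization.
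\end{thm}

Global existence is Lemma \ref{exist}. In this section we prove convergence for $a=0$, together with the estimates that are needed for $a>0$.

\begin{lemma}\label{left}
If $r\le r_L$ on $\K$, then $(L_c)$ holds for every $c<u_L-1$. If $s\le s_R$ on $\K$, then $(R_c)$ holds for every $c>u_R+1$.
\end{lemma}

\begin{proof}
Both conditions are Galilean invariant, and the second claim is the reflection of the first. So let $U_L=0$ and $p=-r\ge0$. The pair
\[
H=v-u=\tfrac12u^2+p,\qquad Q=g-f=\tfrac13u^3-\tfrac12u^2+p
\]
is adapted to $U_L$. Take $\theta=-c-1>0$. Since $f=u^2/2-u-p$, we find
\[
(u+\theta)Q-(f+\theta c)H=p^2+p\,(2u+2\theta+\theta^2)+u^2\Big(\frac{u^2}{12}+\frac{\theta u}3+\frac{\theta^2}2\Big).
\]
Each term is nonnegative for $u>-\theta$.
\end{proof}

\subsection*{The case $\lambda<d$}
Here $d\ge4$ and $2(d+\lambda)<d^2$, so $a=0$ and $u_R+1<\sigma<-1$. Put $m=(d-\lambda)/2\in(0,d)$. Then $\K=\{r\le0,\ s\le2m\}$, and Lemma \ref{left} gives $(L_\sigma)$ and $(R_\sigma)$. On $\K$,
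\[
f\le\tfrac12u^2-\max\{u,-u-2m\}.
\]
The right side is convex on $[-d,-m]$ and on $[-m,0]$. It equals $f_R$ at $-d$ and $f_L$ at $0$. So \eqref{chord} need only be checked at $u=-m$, where it reads $m/2+1\le-\sigma$. Since $-\sigma=d/2-1+2m/d$, this is
\begin{equation}\label{four}
(d-m)(d-4)\ge0 .
\end{equation}
Theorem \ref{general} now proves Theorem \ref{main} in this case.

\subsection*{The case $\lambda\ge d$}
Now $\K=\{r\le0,\ s\le0\}$, and the state $U_R$ may be interior to $\K$. We shall replace the chord condition by an argument with a nonlinear entropy. Note first that
\begin{equation}\label{arange}
u_R<a\le w_R,\qquad s_R=d-\lambda\le-2a .
\end{equation}
This is clear if $a=0$. If $a>0$, it follows from $\Lambda=\Delta(\Delta-2)/2\ge\Delta$.

Let $\bar\Phi,\bar V$ be the potentials of the continuous solution $W(\bar u(\xi))$, taken on the whole half-plane and vanishing at the origin. Then
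\begin{equation}\label{cross}
(\bar\Phi-\Phi_R)_x=\bar u-u_R,\qquad \bar\Phi=\Phi_R\ \text{ on }x=\sigma t .
\end{equation}
For $\eta>0$, let $\zeta$ solve $\zeta_t+(\zeta-1)\zeta_x=0$ with smooth nondecreasing data equal to $0$ for $x\le\eta$ and to $a$ for $x\ge2\eta$. It is smooth, and
\[
\bar u\big((x-2\eta)/t\big)\le\zeta\le\bar u(x/t).
\]
The function $W(\zeta)$ is a smooth solution of \eqref{KK}. Its first potential $\Phi_\zeta$ satisfies $|\Phi_\zeta-\bar\Phi|\le2a\eta$.

\begin{lemma}\label{local}
For fixed $\eta$ we have $s^\eps\le-2\zeta+o(1)$.
\end{lemma}

\begin{proof}
Let $h=-s^\eps/2-\zeta$. By \eqref{arange}, $h\ge0$ at $t=0$ once $\rho_\eps<\eta$. Since $r^\eps\le0$, we have $u^\eps\le-s^\eps/2=h+\zeta$. Therefore \eqref{rs} and $\zeta_x\ge0$ give
\[
h_t+(u^\eps-1)h_x-\eps h_{xx}\ge(\zeta-u^\eps)\zeta_x+\eps\zeta_{xx}\ge-\zeta_xh-C_\eta\eps .
\]
The linear maximum principle yields $h\ge-C_\eta\eps t$.
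\end{proof}

The function $e^{-w}=\exp(u^2/2-v)$ is a strictly convex entropy with flux $ue^{-w}$. It is the density in the isothermal gas model behind \eqref{KK}; see \cite{Key}. With $Y=u-u_R$ and $z=w_R-w$, its normalized relative entropy pair at $U_R$ is
\begin{equation}\label{HR}
H=e^z-1-z+\tfrac12Y^2,\qquad Q=uH+Yz-\tfrac16Y^3 .
\end{equation}
This pair is adapted to $U_R$.

\begin{lemma}\label{ineq}
Let $u_R\le\zeta\le w_R$, and let $U$ satisfy $u<\zeta$ and $s\le-2\zeta$. Then the pair \eqref{HR} satisfies
\[
(\zeta-u)\,Q\le\big(f(W(\zeta))-f(U)\big)\,H .
\]
\end{lemma}

\begin{proof}
Put $A=\zeta-u>0$ and $B=w-\zeta$. The condition on $s$ says that $B\ge A$. Since $f(W(\zeta))-f(U)=A(u+A/2)+B$, we must show that
\[
Yz-\tfrac16Y^3\le\mu H,\qquad\text{where }\ \mu=\frac A2+\frac BA\ge1 .
\]
If $Y\ge0$, the left side is at most $Yz_+\le\frac12(Y^2+z_+^2)\le H$.

Let $Y=-b<0$. Then $b\le A$, because $u_R\le\zeta$. If $z\ge0$, the left side is at most $b^3/6\le\frac A2\cdot\frac{b^2}2\le\mu H$.

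Finally let $z=-m<0$. Then $m\le B$, because $\zeta\le w_R$. The inequality $e^{-m}\ge(2-m)/(2+m)$ gives $H\ge m^2/(2+m)+b^2/2$. Moreover
\[
\mu\Big(\mu-\frac b3\Big)\ge\Big(\frac A2+\frac BA\Big)\Big(\frac A6+\frac BA\Big)\ge1+\frac B2\ge\frac{2+m}2 .
\]
By the inequality of arithmetic and geometric means,
\[
\mu H-\frac{b^3}6\ge\frac{\mu m^2}{2+m}+\Big(\mu-\frac b3\Big)\frac{b^2}2\ge bm ,
\]
as required.
\end{proof}

\begin{prop}\label{right}
Let $\lambda\ge d$. Then $\int_x^\infty|U^\eps-U_R|\,dx'\to0$ locally uniformly on $\{x>\sigma t\}$, and $\Phi^\eps\ge\bar\Phi-o(1)$ locally uniformly on $\{x\le\sigma t\}$.
\end{prop}

\begin{proof}
We first find $c_0<\sigma$ such that $\bar u(c_0)\ge u_R$ and
\begin{equation}\label{farleft}
\Phi^\eps\ge\bar\Phi-o(1)\qquad\text{locally uniformly on }\{x\le c_0t\}.
\end{equation}
If $u_R\le0$, any sufficiently negative $c_0$ will do, by Lemma \ref{front}~a) applied to the pair of Lemma \ref{left}. If $u_R>0$, take $c_0=u_R-1$. Since $f\le u^2/2-u$ on $\K$, comparison with affine functions gives
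\[
\Phi^\eps\ge cx-(c^2/2-c)t-o(1)\qquad\text{for }0\le c\le u_R .
\]
The maximum of the right side over these $c$ is $\bar\Phi-o(1)$ when $x\le c_0t$.

Now let $E^\eps=\int_x^\infty H(U^\eps)\,dx'$, with $H$ from \eqref{HR}. We apply Lemma \ref{touch}, with $\iota=-1$, to
\[
Z=E_+(\Phi_\zeta-\Phi)_+\qquad\text{on }\ \{0\le t\le T,\ c_0t+2\eta\le x\le X\},
\]
where $X$ is large. On this set $u_R\le\zeta\le a\le w_R$. On the bottom and on the right side, $E^\eps\to0$. On the left side, $Z^\eps\le C\sqrt\eta+o(1)$ by \eqref{farleft} and \eqref{L1}.

Suppose that \eqref{touching} holds. With $K=(\Phi_\zeta-\Phi)/E>0$ it reads
\[
\zeta-u=KH,\qquad KQ>f(W(\zeta))-f(U).
\]
Also $s\le-2\zeta$, by Lemma \ref{local}. If $H>0$, this contradicts Lemma \ref{ineq}. If $H=0$, then $U=U_R$ and $\zeta=u_R$, and the inequality becomes $0>w_R-\zeta$, which is false. So $\limsup\max Z^\eps\le C\sqrt\eta$. Letting $\eta\to0$, we obtain
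\begin{equation}\label{product}
E^\eps(\bar\Phi-\Phi^\eps)_+\to0\qquad\text{locally uniformly on }\{x>c_0t\}.
\end{equation}

By \eqref{cross}, $\bar\Phi>\Phi_R$ for $x>\sigma t$. The reflection of Lemma \ref{front} then gives the first claim.

Next let $c_0t<x\le\sigma t$, and suppose that $\Phi^\eps(x,t)$ tends to a limit below $\bar\Phi(x,t)$ along a subsequence. Then $E^\eps(x,t)\to0$ by \eqref{product}, so the limit is $\Phi_R(x,t)$. But $\Phi_R\ge\bar\Phi$ at this point, by \eqref{cross}. This contradiction, together with \eqref{farleft} and equicontinuity, proves the second claim.
\end{proof}

We have $\bar\Phi=\Phi_L$ for $\xi\le-1$. By Proposition \ref{right} and Lemma \ref{left}, Proposition \ref{oneside} applies on every ray $x=ct$ with $c<\min\{\sigma,-1\}$. Hence
\begin{equation}\label{leftconv}
\int_{-\infty}^x|U^\eps-U_L|\,dx'\to0\qquad\text{locally uniformly on }\{x<\min(\sigma,-1)\,t\}.
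\end{equation}
If $a=0$, then $\sigma\le-1$, and the Dirac mass is identified as in Theorem \ref{general}. This proves Theorem \ref{main} for $a=0$.

\section{The attached rarefaction wave}

Let $a>0$, so that $\lambda\ge d$ and $\sigma=a-1$. It remains to prove convergence in the fan $-1\le\xi<\sigma$. Every ray in the fan is characteristic, so Proposition \ref{oneside} does not apply.

It suffices to argue along a subsequence for which $\Phi^\eps\to\Phi$ locally uniformly. For $\xi\le\sigma$ put
\[
D^\eps=\Phi^\eps-\bar\Phi,\qquad N^\eps=V^\eps-\bar V-(\bar u+1)D^\eps,\qquad D=\Phi-\bar\Phi .
\]
By Proposition \ref{right} and \eqref{leftconv}, $D\ge0$, and $D=0$ for $\xi\le-1$. Integrating \eqref{L1} from the ray $\xi=-2$, we also have
\begin{equation}\label{linear}
|D^\eps|+|N^\eps|\le Ct+o(1),\qquad \int_{-t}^{\sigma t}D_x^2\,dx\le Ct .
\end{equation}

For a state $U\in\K$, write
\[
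y=u-\bar u,\qquad p=-r\ge0,\qquad \ell=\tfrac12y^2+p .
\]
Then $v-\bar v=(\bar u+1)y+\ell$, where $\bar v$ is the second component of $\bar U$. Evaluating $y,p,\ell$ at $U^\eps$, we find
\begin{equation}\label{DN}
D^\eps_x=y,\qquad N^\eps_x=\ell-\bar u_xD^\eps,\qquad
D^\eps_t+(\bar u-1)D^\eps_x=p-\tfrac12y^2+\eps\Phi^\eps_{xx}.
\end{equation}
In the fan, $\bar u=\xi+1$ and $\bar u_x=1/t$. There a direct computation also gives
\begin{equation}\label{Nt}
N^\eps_t+\xi N^\eps_x=-\tfrac13y^3-2p+\eps\big(V^\eps_{xx}-(\bar u+1)\Phi^\eps_{xx}\big).
\end{equation}

\begin{lemma}\label{wall}
Let $\gamma(\xi)=e^{-1-\xi}-e^{-1-\sigma}$. Then $N^\eps\le o(1)$ uniformly on compact subsets of
\[
\{t>0,\ -1\le\xi\le\sigma,\ D<t\gamma(\xi)\}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_\eps=\{t_0\le t\le T,\ -1-\eta_\eps\le\xi\le\sigma\}$, where $\eta_\eps\to0$. On $\Sigma_\eps$ we define $D^\eps$ and $N^\eps$ by the formulas valid in the fan, continued smoothly past $\xi=-1$. This changes them by $o(1)$. By \eqref{leftconv} we can let $\eta_\eps\to0$ so slowly that $N^\eps\to0$ on the left side of $\Sigma_\eps$.

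We apply Lemma \ref{touch} with $(H,Q)=(v,g)$, $E^\eps=V^\eps$ and
\[
Z=\frac{N_+\,(t\gamma-D)_+}{t\,(1+D)},
\]
regarding $D$ and $N$ as functions of $(x,t,\Phi,V)$. On both sides of $\Sigma_\eps$ we have $Z^\eps\to0$; on the right side this follows from $\gamma(\sigma)=0$ and $D\ge0$. On the bottom, $Z^\eps\le Ct_0+o(1)$ by \eqref{linear}. If we can exclude \eqref{touching}, the lemma follows by letting $t_0\to0$.

Suppose then that \eqref{touching} holds. At the limit point, $-1\le\xi\le\sigma$ and $N>0$, and $h=D/t$ satisfies $0\le h<\gamma<1$. Lemma \ref{local}, with $\eta\to0$, gives $s\le-2\bar u$, that is,
\begin{equation}\label{corner}
p\ge-2y .
\end{equation}
Put
\[
S=\frac1{t\gamma-D}+\frac1{1+D},\qquad K=\frac1{NS},\qquad \beta=\frac1{S(t\gamma-D)},\qquad j=-\beta\gamma'(\xi).
\]
Then $K>0$, $0<\beta<1$, $0<j\le1$, and $j\ge\beta\gamma\ge\beta h$. We differentiate $\log Z$ using \eqref{DN} and \eqref{Nt} without their viscous terms, and add $\xi$ times the first relation in \eqref{touching} to the second. This gives
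\begin{equation}\label{J}
y+j=K(\ell-h),\qquad J:=p-\tfrac12y^2+K\big(\tfrac13y^3+2p\big)<\beta h .
\end{equation}

If $y\ge0$, then $\ell>h$ and $K(\ell-h)\ge y$. Hence
\begin{align*}
(J-h)(\ell-h)&\ge\big(p-h-\tfrac12y^2\big)\big(p-h+\tfrac12y^2\big)+y\big(\tfrac13y^3+2p\big)\\
&=(p-h)^2+\tfrac1{12}y^4+2py\ge0 .
\end{align*}
So $J\ge h\ge\beta h$, contrary to \eqref{J}.

If $y=-b<0$, then $b\le1$. Indeed, either $b\le j$, or else $\ell<h$ and so $2b\le p<1$ by \eqref{corner}. Using \eqref{corner} again, we get $b^2/2\le p/4$ and $b^3/3\le p/6$. Therefore $p-y^2/2\ge b$ and $y^3/3+2p\ge\ell$. It follows that
\[
J\ge b+K\ell\ge b+K(\ell-h)=j\ge\beta h ,
\]
again contrary to \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $a>0$]
Let $c\in[-1,\sigma]$ be the largest number such that $D=0$ for $\xi\le c$. Suppose that $c<\sigma$. By \eqref{linear}, $D\le Ct(\xi-c)^{1/2}$ for $\xi\ge c$, with $C$ independent of $t$. So there is $\eta\in(0,\sigma-c)$ such that $D<t\gamma$ for $-1\le\xi\le c+\eta$ and all $t>0$.

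Let $N$ be a local weak-$*$ limit of $N^\eps$. By \eqref{leftconv} and Lemma \ref{wall}, $N=0$ for $\xi<-1$, and $N\le0$ for $\xi<c+\eta$. Since $p-y^2/2=\ell-y^2$, the identities \eqref{DN} give
\[
D^\eps_t+(\bar u-1)D^\eps_x=N^\eps_x+\bar u_xD^\eps-(D^\eps_x)^2+\eps\Phi^\eps_{xx}.
\]
We pass to the limit in distributions, using weak lower semicontinuity for the square. As $D$ vanishes for $\xi\le-1$, we may then replace $\bar u-1$ by $\xi$ and $\bar u_x$ by $1/t$. In terms of $h=D/t$, $n=N/t$ and $\tau=\log t$, the result is
\[
h_\tau\le n_\xi-h_\xi^2\qquad(\xi<\sigma,\ \tau\in\R).
\]

Test this with $\chi=(c+\eta-\xi)_+$, and put $I(\tau)=\int\chi h\,d\xi\ge0$. Since $n\le0$ on the support of $\chi$, we obtain $I'\le-\int\chi h_\xi^2\,d\xi$. On the other hand, $h(\xi)^2\le\eta\int_c^\xi h_\xi^2$ for $c\le\xi\le c+\eta$, so
\[
I^2\le\eta^3\int_c^{c+\eta}h^2\,d\xi\le\eta^4\int\chi h_\xi^2\,d\xi .
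\]
Thus $I'\le-\eta^{-4}I^2$ on all of $\R$. A continuous nonnegative function with this property vanishes, since otherwise it would blow up in finite backward time. Hence $D=0$ for $\xi\le c+\eta$, which contradicts the choice of $c$.

Therefore $D=0$ for $\xi\le\sigma$. For $t>0$ and $-t\le x<\sigma t$, \eqref{DN} and Lemma \ref{wall} now give
\[
\int_{-2t}^x\ell\,dx'=N^\eps(x,t)+\int_{-2t}^x\bar u_xD^\eps\,dx'+o(1)\le o(1).
\]
Since $|U^\eps-\bar U|\le C(\ell+\sqrt\ell\,)$, this yields $L^1$ convergence in the fan. Together with \eqref{leftconv} and Proposition \ref{right}, it proves the first limit in Definition \ref{defconv}. The potentials converge to $(\bar\Phi,\bar V)$ for $x<\sigma t$ and to $(\Phi_R,V_R)$ for $x>\sigma t$. Their jump is $(0,\kappa t)$, which gives the second limit.
\end{proof}

\begin{remark}
Passing to the limit in $\Phi^\eps_t+(u^\eps)^2-v^\eps=\eps\Phi^\eps_{xx}$ shows that $(u^\eps)^2$ carries the same Dirac mass as $v^\eps$, in the sense of distributions in $(x,t)$. So both unknowns are unbounded as $\eps\to0$, although only $v$ has a singular limit.
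\end{remark}

\begin{remark}
Let $U$ solve the viscous system with $\eps=1$, and let its data be bounded, take values in $\K$, and differ from $U_0$ on a compact set. Then $U(x/\eps,t/\eps)$ issues from a Riemann family. Theorem \ref{main} therefore also gives the large time behaviour of such perturbations, with no restriction on their size.
\end{remark}

\begin{remark}
For a singular shock, overcompressivity means $|\Lambda|\le\Delta(\Delta-2)/2$, and $\kappa\ge0$ means $\Lambda^2\ge\Delta^2-\Delta^4/12$. Together these force $\Delta\ge3$. Our proof does not cover $3\le\Delta<4$, a range which contains the sample data of \cite{Hsu}. By \eqref{four}, the chord condition then fails at the corner of $\K$.
\end{remark}

\section{Appendix}

We apply Theorem \ref{general} to the LeRoux system \cite{LeR}
\begin{equation}\label{LR}
\pa_tu+\pa_x(u^2-v)=0,\qquad \pa_tv+\pa_x(uv)=0 .
\end{equation}
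Up to scaling, it is the endpoint $\gamma=5/3$ of the family of gas dynamics models in \cite{KT}, whose other endpoint corresponds to \eqref{KK}.

The system is strictly hyperbolic for $v<u^2/4$. There the polynomial
\[
\ell_\omega(U)=\omega^2-\omega u+v
\]
has two real roots $\omega_1<\omega_2$, and the characteristic speeds are $u+\omega_i$. Let $\alpha_1<\alpha_2$ be the roots for $U_L$, and $\beta_1<\beta_2$ the roots for $U_R$. If $\beta_2<\alpha_1$, the classical construction fails: the $1$-shock has speed $\alpha_1+\alpha_2+\beta_1$, which exceeds the speed $\alpha_2+\beta_1+\beta_2$ of the $2$-shock. Put
\[
\K=\{U:\ \ell_\omega(U)\ge0\ \text{ for all real }\omega\notin(\alpha_1,\alpha_2)\cup(\beta_1,\beta_2)\}.
\]

\begin{thm}
Let $\beta_2<\alpha_1$. For every Riemann family in $\K$, the solution of \eqref{visc} with the flux of \eqref{LR} is global. It converges to $U_0(x-\sigma t)$ with a Dirac mass of speed and rate
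\[
\sigma=u_R+\alpha_1+\frac{\ell_{\alpha_2}(U_R)}{u_L-u_R},\qquad
\kappa=\frac{\ell_{\alpha_1}(U_R)\,\ell_{\alpha_2}(U_R)}{u_L-u_R}>0 .
\]
\end{thm}

\begin{proof}
For every real $\omega$,
\[
\pa_t\ell_\omega+\pa_x\big((u+\omega)\ell_\omega\big)=\eps\,\pa_x^2\ell_\omega ,
\]
so $\K$ is invariant. Taking $\omega=u/2$ for large $|u|$, and a fixed large $\omega$ otherwise, gives $v\ge u^2/4-C$ on $\K$. Hence \eqref{growth} holds. The identity
\begin{equation}\label{fid}
f-f_L=(u-u_L)(u+\alpha_1)-\ell_{\alpha_2}
\end{equation}
gives the formula for $\sigma$. The conservation law for $\ell_{\alpha_1}$ then gives $\kappa=(\sigma-u_R-\alpha_1)\,\ell_{\alpha_1}(U_R)$.

On $\K$ we have
\[
f\le\min_{\beta_2\le\omega\le\alpha_1}(u^2-\omega u+\omega^2).
\]
The right side is convex in $u$, being a partial minimum of a convex function. It equals $f_L$ at $u_L$ and $f_R$ at $u_R$. This proves \eqref{chord}.

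The pair
\[
H=\ell_{\alpha_1}+\ell_{\alpha_2},\qquad Q=(u+\alpha_1)\ell_{\alpha_1}+(u+\alpha_2)\ell_{\alpha_2}
\]
is adapted to $U_L$, because $\ell_{\alpha_1},\ell_{\alpha_2}$ are affine coordinates centred at $U_L$ and are nonnegative on $\K$. Since $u_L-u_R>\alpha_2-\beta_1>\alpha_2-\beta_2>0$, we have $\ell_{\alpha_2}(U_R)<(u_L-u_R)^2$. Therefore $\theta=u_L+\alpha_1-\sigma$ is positive. For $u>u_L-\theta$, the inequality $Q\ge(u+\alpha_1)H$ and \eqref{fid} give
\[
(u-u_L+\theta)Q-(f-f_L+\theta\sigma)H\ge\theta\,(u+\alpha_1-\sigma)H\ge0 .
\]
This is $(L_\sigma)$. The system is invariant under the reflection, so $(R_\sigma)$ holds as well, and Theorem \ref{general} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCS} K.~N. Chueh, C.~C. Conley and J.~A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, Indiana Univ. Math. J. 26 (1977), 373--392.

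\bibitem{CL} M.~G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton--Jacobi equations, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{Daf73} C.~M. Dafermos, Solution of the Riemann problem for a class of hyperbolic systems of conservation laws by the viscosity method, Arch. Rational Mech. Anal. 52 (1973), 1--9.

\bibitem{Daf79} C.~M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{DS} V.~G. Danilov and V.~M. Shelkovich, Dynamics of propagation and interaction of $\delta$-shock waves in conservation law systems, J. Differential Equations 211 (2005), 333--381.

\bibitem{DiP} R.~J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{HL} B.~T. Hayes and P.~G. LeFloch, Measure solutions to a strictly hyperbolic system of conservation laws, Nonlinearity 9 (1996), 1547--1563.

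\bibitem{Hsu} T.-H. Hsu, Viscous singular shock profiles for the Keyfitz--Kranzer system, arXiv:1512.00966.

\bibitem{Jos} K.~T. Joseph, A Riemann problem whose viscosity solutions contain $\delta$-measures, Asymptotic Anal. 7 (1993), 105--120.

\bibitem{KM} H.~Kalisch and D.~Mitrovi\'c, Singular solutions of a fully nonlinear $2\times2$ system of conservation laws, arXiv:1105.4640.

\bibitem{Key} B.~L. Keyfitz, Singular shocks: retrospective and prospective, Confluentes Math. 3 (2011), 445--470.

\bibitem{KK89} B.~L. Keyfitz and H.~C. Kranzer, A viscosity approximation to a system of conservation laws with no classical Riemann solution, in: Nonlinear Hyperbolic Problems, Lecture Notes in Math. 1402, Springer, 1989.

\bibitem{KK95} B.~L. Keyfitz and H.~C. Kranzer, Spaces of weighted measures for conservation laws with singular shock solutions, J. Differential Equations 118 (1995), 420--451.

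\bibitem{KT} B.~L. Keyfitz and C.~Tsikkou, Conserving the wrong variables in gas dynamics: a Riemann solution with singular shocks, Quart. Appl. Math. 70 (2012), 407--436.

\bibitem{KK90} H.~C. Kranzer and B.~L. Keyfitz, A strictly hyperbolic system of conservation laws admitting singular shocks, in: Nonlinear Evolution Equations That Change Type, IMA Vol. Math. Appl. 27, Springer, 1990.

\bibitem{LeR} A.-Y. LeRoux, Approximation des syst\`emes hyperboliques, Cours et S\'eminaires INRIA, Rocquencourt, 1981.

\bibitem{SS} R.~Sanders and M.~Sever, The numerical study of singular shocks regularized by small viscosity, J. Sci. Comput. 19 (2003), 385--404.

\bibitem{Sch} S.~Schecter, Existence of Dafermos profiles for singular shocks, J. Differential Equations 205 (2004), 185--210.

\bibitem{Sev} M.~Sever, Viscous structure of singular shocks, Nonlinearity 15 (2002), 705--725.

\bibitem{Tar} L.~Tartar, Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979.

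\bibitem{Tsi} C.~Tsikkou, Singular shocks in a chromatography model, arXiv:1511.00756.

\end{thebibliography}

\end{document}
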